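\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\esp}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the rate of convergence of a two-scale expansion in ``weakly'' stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the error bound of Le Bris, Legoll and Thomines for the two-scale expansion of an elliptic equation whose coefficients are a small random perturbation of periodic ones. The proof uses no Green function and no continuity of the coefficients, and it removes the logarithm from the bound.
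\end{abstract}

\section{Introduction and statement of the main result}

The question studied here is modelled on a classical fact of periodic homogenization, which we recall first. Let $d\ge2$, $Q=(-1/2,1/2)^d$, let $\DD\subset\RR^d$ be a bounded Lipschitz domain, and let $f\in L^2(\DD)$. Let $A_{per}$ be a bounded, measurable, symmetric, $Q$-periodic matrix with $A_{per}\ge c\,\mathrm{Id}$ for some $c>0$. The periodic correctors $w_i$, $1\le i\le d$, and the homogenized matrix are defined by
\begin{equation}\label{eq:w}
-\dv\big(A_{per}(e_i+\nabla w_i)\big)=0,
\qquad
A^\star_{ij}=\int_Q(e_i+\nabla w_i)\cdot A_{per}(e_j+\nabla w_j),
\end{equation}
and the homogenized solution $u_0^\star\in H^1_0(\DD)$ by
\begin{equation}\label{eq:u0}
-\dv(A^\star\nabla u_0^\star)=f .
\end{equation}
If $u_0^\star\in W^{2,\infty}(\DD)$, then $u_0^\star+\eps\sum_i w_i(\cdot/\eps)\,\partial_iu_0^\star$ is within $C\sqrt\eps$, in $H^1(\DD)$, of the solution to the Dirichlet problem with coefficient $A_{per}(\cdot/\eps)$; see \cite[Chapter~1]{JKO}.

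For stationary ergodic coefficients the analogous error tends to zero \cite{PV}, but a rate requires further assumptions. Rates for the expansion built on the full stochastic corrector are now known under independence assumptions; see \cite{GNO1} and \cite[Chapter~6]{AKM}. Motivated by multiscale finite elements \cite{LLT2}, Le Bris, Legoll and Thomines \cite{LLT} studied a weakly stochastic model, for which an expansion can be built from deterministic correctors alone. The coefficient is
\begin{equation}\label{eq:A}
A_\eta(x,\omega)=A_{per}(x)+\eta\sum_{k\in\ZZ^d}\one_{Q+k}(x)\,X_k(\omega)\,B_{per}(x),
\end{equation}
where $B_{per}$ is a bounded, measurable, symmetric, $Q$-periodic matrix and the $X_k$ are bounded i.i.d.\ real random variables on a probability space $\Omega$. We consider the values of $\eta$ for which $A_\eta\ge c\,\mathrm{Id}$ almost everywhere, almost surely. Let $u_\eta^\eps(\cdot,\omega)\in H^1_0(\DD)$ solve
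\begin{equation}\label{eq:ueps}
-\dv\big(A_\eta(\cdot/\eps,\omega)\nabla u_\eta^\eps\big)=f\quad\text{in }\DD .
\end{equation}

The mean of the perturbation is accounted for by the $Q$-periodic functions $\psi_i$, the matrix $\overline B$ and the function $\overline u_1^\star\in H^1_0(\DD)$ defined by
\begin{gather}
-\dv(A_{per}\nabla\psi_i)=\dv\big(B_{per}(e_i+\nabla w_i)\big),
\qquad
\overline B_{ij}=\int_Q(e_i+\nabla w_i)\cdot B_{per}(e_j+\nabla w_j),\label{eq:psi}\\
-\dv(A^\star\nabla\overline u_1^\star)=\dv(\overline B\nabla u_0^\star)\quad\text{in }\DD.\label{eq:u1}
\end{gather}
The additive constants in $w_i,\psi_i\in H^1_{loc}(\RR^d)$ are fixed arbitrarily. The fluctuations are accounted for by the response $\chi_i$ to a perturbation of a single cell:
\begin{equation}\label{eq:chi}
\left\{
\begin{array}{l}
-\dv(A_{per}\nabla\chi_i)=\dv F_i\ \text{ in }\RR^d,\qquad F_i:=\one_QB_{per}(e_i+\nabla w_i),\\[3pt]
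\chi_i\in L^2_{loc}(\RR^d),\qquad\nabla\chi_i\in L^2(\RR^d)^d,\qquad\displaystyle\lim_{|y|\to\infty}\chi_i(y)=0 .
\end{array}
\right.
\end{equation}
With $I_\eps=\{k\in\ZZ^d:\eps(Q+k)\cap\DD\ne\emptyset\}$, the expansion of \cite{LLT} is
\begin{multline}\label{eq:v}
v_\eta^\eps=u_0^\star+\eta\,\esp(X_0)\,\overline u_1^\star
+\eps\sum_{i=1}^d\bigg(w_i\Big(\frac\cdot\eps\Big)\big(\partial_iu_0^\star+\eta\,\esp(X_0)\,\partial_i\overline u_1^\star\big)\\
+\eta\,\esp(X_0)\,\psi_i\Big(\frac\cdot\eps\Big)\partial_iu_0^\star
+\eta\sum_{k\in I_\eps}\big(X_k-\esp(X_0)\big)\chi_i\Big(\frac\cdot\eps-k\Big)\partial_iu_0^\star\bigg).
\end{multline}

\begin{theorem}\label{thm}
Let $d\ge2$. Problem \eqref{eq:chi} has a unique solution. If $u_0^\star$ and $\overline u_1^\star$ belong to $W^{2,\infty}(\DD)$, then, for $0<\eps\le1$,
\begin{equation}\label{eq:main}
\sqrt{\esp\Big(\|u_\eta^\eps-v_\eta^\eps\|^2_{H^1(\DD)}\Big)}\le C\big(\sqrt\eps+\eta^2\big),
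\end{equation}
where $C$ depends neither on $\eps$ nor on $\eta$.
\end{theorem}

This implies the main result of \cite{LLT} (Theorem~2 there), in which $A_{per}$ and $B_{per}$ are also assumed H\"older continuous and the right-hand side is $C(\sqrt\eps+\eta\sqrt{\eps\ln(1/\eps)}+\eta^2)$.

The proof in \cite{LLT}, the only earlier one we know of, expands $u_\eta^\eps$ in $\eta$ and homogenizes three families of problems separately. It relies on Lipschitz bounds for $w_i$ and $\psi_i$, on the pointwise decay of $\chi_i$ and $\nabla\chi_i$, and on uniform bounds for the gradient of the Green function of $\DD/\eps$. These last bounds \cite{BLA} rest on the regularity theory of Avellaneda and Lin \cite{AL}. We use none of these results. Two observations replace them.
\begin{itemize}
\item If $\nabla u_0^\star$ is frozen at the centre of each cell, the fluctuating part of the flux is exactly divergence free. The errors due to this freezing and to the boundary are both controlled by one weighted $L^2$ norm of $\chi_i$ and $\nabla\chi_i$. A single energy estimate for \eqref{eq:ueps} then gives the theorem.
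\item This weighted norm is finite because averages of lattice translates of $\chi_i$ have small energy. Comparing the averages at consecutive dyadic scales gives a geometric series.
\end{itemize}

Several ingredients are borrowed. The expansion \eqref{eq:v} and the use of the orthogonality of the $X_k-\esp(X_0)$ come from \cite{LLT}. The boundary cut-off for the periodic terms and Lemma~\ref{lem:flux} below are classical \cite{JKO}. Combining lattice translations with energy inequalities is an idea of Moser and Struwe \cite{MS}, developed in \cite{AKS,Shen}. Telescoping averages over scales is also a standard device, used for instance in the multiscale Poincar\'e inequality of \cite{AKM}. The weighted bound is not new for H\"older coefficients, since it follows from \cite[Lemma~10]{LLT}; see \cite{BLL,GNO2} for related estimates obtained from regularity theory. What we need is that it has a direct proof.

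Section~\ref{sec:est} states three estimates, from which Theorem~\ref{thm} is deduced in Section~\ref{sec:main}. They are proved in Section~\ref{sec:proofs}.

\section{Estimates on the correctors and their rescalings}\label{sec:est}

From now on we write $A=A_{per}$ and $B=B_{per}$, and we sum over repeated indices $i,j,l\in\{1,\dots,d\}$. Sums over $k$ run over $I_\eps$ unless stated otherwise. Constants $C$ are deterministic and do not depend on $\eps$, $\eta$ or $k$. We begin with the key estimate, which involves the weight
$$\rho(y)=1+|y| .$$

\begin{prop}\label{prop:chi}
Let $d\ge2$. Problem \eqref{eq:chi} has a unique solution, and
\begin{equation}\label{eq:weight}
\int_{\RR^d}\Big(\rho\,|\nabla\chi_i|^2+\frac{\chi_i^2}{\rho}\Big)<\infty .
\end{equation}
\end{prop}

The next lemma explains the choice of this weight. For a function $\Phi$ on $\RR^d$, square brackets denote the rescalings
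$$[\Phi](x)=\Phi(x/\eps),\qquad[\Phi]_k(x)=\Phi(x/\eps-k).$$
We also set $\delta(x)=\operatorname{dist}(x,\partial\DD)$ and
$$
\ell_k(x)=\eps+|x-\eps k|=\eps[\rho]_k(x),\qquad
S_k=\{x\in\DD:\delta(x)\le\ell_k(x)\},\qquad
S=\{x\in\DD:\delta(x)\le\eps\}.
$$

\begin{lemma}\label{lem:count}
For every measurable function $\Phi$ on $\RR^d$,
\begin{equation}\label{eq:count}
\sum_k\int_\DD[\Phi]_k^2\le C\int_{\RR^d}\Phi^2,
\qquad
\sum_k\int_\DD(\ell_k+\one_{S_k})\,[\Phi]_k^2\le C\eps\int_{\RR^d}\rho\,\Phi^2 .
\end{equation}
In particular, for every $Q$-periodic function $\phi$,
\begin{equation}\label{eq:countper}
\int_\DD[\phi]^2\le C\int_Q\phi^2,\qquad\int_S[\phi]^2\le C\eps\int_Q\phi^2 .
\end{equation}
\end{lemma}

Finally, a periodic divergence-free flux may be replaced by its mean.

\begin{lemma}\label{lem:flux}
Let $Z\in L^2_{loc}(\RR^d)^d$ be $Q$-periodic and divergence free, and let $\overline Z=\int_QZ$. For all $g\in W^{1,\infty}(\DD)$ and $\varphi\in H^1_0(\DD)$,
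$$
\Big|\int_\DD g\,\big([Z]-\overline Z\big)\cdot\nabla\varphi\Big|
\le C\eps\,\|Z\|_{L^2(Q)}\|\nabla g\|_{L^\infty(\DD)}\|\nabla\varphi\|_{L^2(\DD)} .
$$
\end{lemma}

\section{Proof of Theorem~\ref{thm}}\label{sec:main}

Assume for now that $|\eta|\le1$. Set
$$t=\eta\,\esp(X_0),\qquad Y_k=X_k-\esp(X_0),\qquad u=u_0^\star,\qquad U=u_0^\star+t\,\overline u_1^\star .$$
Since $\DD$ is Lipschitz, $\partial_iu$ extends to a bounded Lipschitz function on $\RR^d$, so that $\partial_iu(\eps k)$ is defined for all $k$. Let $\|\cdot\|$ denote the norm of $L^2(\Omega\times\DD)$. The $Y_k$ are centred and independent, so for deterministic functions $h_k$,
\begin{equation}\label{eq:orth}
\Big\|\sum_kY_kh_k\Big\|^2=\operatorname{Var}(X_0)\sum_k\|h_k\|^2_{L^2(\DD)} .
\end{equation}

\medskip
\noindent\textbf{Step 1: Truncation and freezing.}
Consider
$$
V=U+\eps\,\theta\,\big([w_i]\,\partial_iU+t\,[\psi_i]\,\partial_iu\big)+\eps\eta\sum_kY_k\,\theta_k\,[\chi_i]_k\,\partial_iu .
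$$
The choice $\theta=\theta_k=1$ gives $V=v_\eta^\eps$. The choice
$$\theta=\min(1,\delta/\eps),\qquad\theta_k=\min(1,\delta/\ell_k)$$
gives a function $V=\widetilde v$ with values in $H^1_0(\DD)$, because these cut-offs are Lipschitz and vanish on $\partial\DD$. For both choices, almost everywhere in $\DD$,
\begin{equation}\label{eq:cut}
|\theta-1|+\eps|\nabla\theta|\le2\cdot\one_S,\qquad|\theta_k-1|+\ell_k|\nabla\theta_k|\le3\cdot\one_{S_k}.
\end{equation}
We claim that, for both choices,
\begin{equation}\label{eq:step1}
\|V-U\|+\|\nabla V-G\|\le C\sqrt\eps,
\end{equation}
where
$$
G=[e_i+\nabla w_i]\,\partial_iU+t\,[\nabla\psi_i]\,\partial_iu+\eta\sum_kY_k\,[\nabla\chi_i]_k\,\partial_iu(\eps k).
$$

For the periodic terms, let $(\phi,g)$ be $(w_i,\partial_iU)$ or $(\psi_i,t\,\partial_iu)$. Then
$$\nabla(\eps\theta[\phi]g)-[\nabla\phi]\,g=(\theta-1)\,g\,[\nabla\phi]+\eps[\phi]\,\nabla(\theta g).$$
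By \eqref{eq:cut}, this quantity and $\eps\theta[\phi]g$ are bounded pointwise by $C(\eps+\one_S)\big[\,|\nabla\phi|+|\phi|\,\big]$. By \eqref{eq:countper}, their $L^2(\DD)$ norms are at most $C\sqrt\eps$.

For the random terms, let $(\chi,g)=(\chi_i,\partial_iu)$. Then
$$\nabla(\eps\theta_k[\chi]_kg)-[\nabla\chi]_k\,g(\eps k)=\big(\theta_kg-g(\eps k)\big)[\nabla\chi]_k+\eps[\chi]_k\nabla(\theta_kg).$$
We have $|g-g(\eps k)|\le C\ell_k$ and $\eps[\chi]_k=\ell_k[\chi/\rho]_k$. Hence, by \eqref{eq:cut}, this quantity and $\eps\theta_k[\chi]_kg$ are bounded pointwise by
$$C(\ell_k+\one_{S_k})\,[\Phi]_k,\qquad\Phi=|\nabla\chi|+|\chi|/\rho .$$
For $k\in I_\eps$ we have $\ell_k\le C$ in $\DD$, so $(\ell_k+\one_{S_k})^2\le C(\ell_k+\one_{S_k})$. By \eqref{eq:orth} and \eqref{eq:count}, the random terms contribute at most $C(\eps\int\rho\,\Phi^2)^{1/2}$ to the left-hand side of \eqref{eq:step1}. The integral is finite by \eqref{eq:weight}, which proves the claim.

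\medskip
\noindent\textbf{Step 2: The flux.}
Let $G_0=[e_i+\nabla w_i]\,\partial_iu$. By \eqref{eq:orth} and Lemma~\ref{lem:count}, $\|G_0\|\le C$ and $\|G-G_0\|\le C|\eta|$. Almost everywhere in $\DD$,
$$[A_\eta-A]=t\,[B]+\eta\sum_kY_k\,[\one_QB]_k,$$
and this matrix is bounded by $C|\eta|$. Thus $[A_\eta]G$ differs by at most $C\eta^2$, in the norm $\|\cdot\|$, from
$$
[A]G+[A_\eta-A]G_0=J+\eta\sum_kY_k\,[F_i]_k\big(\partial_iu-\partial_iu(\eps k)\big).
$$
Here $q_i=A(e_i+\nabla w_i)$, $r_i=A\nabla\psi_i+B(e_i+\nabla w_i)$ and
$$
J=[q_i]\,\partial_iU+t\,[r_i]\,\partial_iu+\eta\sum_kY_k\,[A\nabla\chi_i+F_i]_k\,\partial_iu(\eps k).
$$
On the support of $[F_i]_k$ we have $|\partial_iu-\partial_iu(\eps k)|\le C\eps$. Using \eqref{eq:orth} and \eqref{eq:count} once more, we obtain
\begin{equation}\label{eq:step2}
\big\|[A_\eta]G-J\big\|\le C(\eps+\eta^2).
\end{equation}

By \eqref{eq:chi}, the sum over $k$ in $J$ is divergence free. By \eqref{eq:w} and \eqref{eq:psi}, the periodic fields $q_i$ and $r_i$ are divergence free, hence orthogonal in $L^2(Q)$ to periodic gradients. Since $A$ is symmetric, their means are given by
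$$
e_j\cdot\!\int_Qq_i=\int_Q(e_j+\nabla w_j)\cdot q_i=A^\star_{ji},
\qquad
e_j\cdot\!\int_Qr_i=\int_Q(e_j+\nabla w_j)\cdot r_i=\int_Qq_j\cdot\nabla\psi_i+\overline B_{ji}=\overline B_{ji}.
$$
Moreover, $-\dv(A^\star\nabla U+t\overline B\nabla u)=f$ by \eqref{eq:u0} and \eqref{eq:u1}. Lemma~\ref{lem:flux} therefore shows that, almost surely,
\begin{equation}\label{eq:J}
\forall\varphi\in H^1_0(\DD),\qquad\Big|\int_\DD J\cdot\nabla\varphi-\int_\DD f\varphi\Big|\le C\eps\,\|\nabla\varphi\|_{L^2(\DD)} .
\end{equation}

\medskip
\noindent\textbf{Step 3: Conclusion.}
Test \eqref{eq:ueps} with $\varphi=u_\eta^\eps-\widetilde v\in H^1_0(\DD)$. By ellipticity and \eqref{eq:J}, almost surely,
$$
c\,\|\nabla\varphi\|_{L^2(\DD)}^2\le\int_\DD f\varphi-\int_\DD[A_\eta]\nabla\widetilde v\cdot\nabla\varphi
\le\Big(C\eps+\big\|J-[A_\eta]\nabla\widetilde v\big\|_{L^2(\DD)}\Big)\|\nabla\varphi\|_{L^2(\DD)} .
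$$
With \eqref{eq:step1}, \eqref{eq:step2} and the Poincar\'e inequality, this gives $\|\varphi\|+\|\nabla\varphi\|\le C(\sqrt\eps+\eta^2)$. By \eqref{eq:step1} again, $\widetilde v-v_\eta^\eps$ has norm at most $C\sqrt\eps$ in $L^2(\Omega;H^1(\DD))$. This proves \eqref{eq:main} for $|\eta|\le1$.

For $|\eta|>1$ the bound is trivial. Indeed, $u_\eta^\eps$ is bounded in $H^1(\DD)$. The function $v_\eta^\eps$ is affine in $\eta$, and it is bounded in $L^2(\Omega;H^1(\DD))$ for $\eta=0$ and $\eta=1$ by \eqref{eq:step1} and $\|G\|\le C$, which do not use the ellipticity of $A_\eta$. The left-hand side of \eqref{eq:main} is thus at most $C|\eta|$. \qed

\begin{remark}\upshape
The same scheme gives the one-dimensional companion result \cite[Theorem~3]{LLT}. Let $\DD$ be an interval, $f\in L^2(\DD)$, $|\eta|\le1$, and drop the indices and the condition at infinity in \eqref{eq:chi}. Then $q=A^\star$, $r=\overline B$ and $A\chi'+F=0$. It follows that $w,\psi,\chi$ and their derivatives are bounded, and $\Xi=\sum_kY_k[\chi]_k$ satisfies $\esp(\Xi(x)^2)\le C/\eps$ for every $x$. Also $u,U\in H^2(\DD)$. Define $G$ and $J$ with $u'(x)$ in place of $u'(\eps k)$. Then $-J'=f$ and $\|[A_\eta]G-J\|\le C\eta^2$. The function
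$$(v_\eta^\eps)'-G=\eps\big([w]\,U''+t\,[\psi]\,u''+\eta\,\Xi\,u''\big)$$
and the two boundary values of $v_\eta^\eps$ are $O(\eps+|\eta|\sqrt\eps)$ in mean square. Let $\widetilde v$ be $v_\eta^\eps$ minus the affine function with the same boundary values. Step~3 then gives the bound $C(\eps+|\eta|\sqrt\eps+\eta^2)$ in $L^2(\Omega;H^1(\DD))$, hence in $L^2(\Omega;L^\infty(\DD))$.
\end{remark}

\section{Proofs of the estimates}\label{sec:proofs}

\subsection{Rescaled functions}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $y\in\RR^d$ and $s\ge\eps$, let $N(y)$ be $\eps^d$ times the number of $k\in\ZZ^d$ such that $\eps(y+k)\in\DD$. Let $N_s(y)$ be the same quantity with the additional constraint $\delta(\eps(y+k))\le s$. The open cubes of side $\eps$ centred at the points $\eps(y+k)$ are disjoint. Those counted by $N$ lie in a fixed ball, so $N\le C$. Those counted by $N_s$ lie within distance $(1+\sqrt d)s$ of the Lipschitz boundary $\partial\DD$, so $N_s\le Cs$ if $s\le1$. For $s\ge1$ this also holds, since $N_s\le N$.

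Make the change of variables $x=\eps(y+k)$ in the $k$-th term of \eqref{eq:count}, so that $\ell_k(x)=\eps\rho(y)$. The two sums are then at most
$$
\int_{\RR^d}N(y)\,\Phi(y)^2\,dy\qquad\text{and}\qquad\int_{\RR^d}\big(\eps\rho(y)N(y)+N_{\eps\rho(y)}(y)\big)\Phi(y)^2\,dy,
$$
and \eqref{eq:count} follows. For \eqref{eq:countper}, take $\Phi=\one_Q\phi$ and note that $S\subset S_k$ for all $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
Let $P\in H^2_{loc}(\RR^d)^d$ be the periodic mean-zero solution to $\Delta P=Z-\overline Z$, given by Fourier series. The function $\dv P$ is periodic and harmonic with mean zero, so it vanishes. The skew-symmetric matrix $\sigma_{jl}=\partial_lP_j-\partial_jP_l$ therefore satisfies $\partial_l\sigma_{jl}=Z_j-\overline Z_j$, and $\|\sigma\|_{L^2(Q)}\le C\|Z\|_{L^2(Q)}$. For $\varphi\in C_c^\infty(\DD)$ we have $[\sigma_{jl}]\,\partial_j\partial_l\varphi=0$, whence
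$$
\int_\DD g\,\big([Z]-\overline Z\big)\cdot\nabla\varphi
=\eps\int_\DD g\,\partial_l\big([\sigma_{jl}]\big)\,\partial_j\varphi
=-\eps\int_\DD[\sigma_{jl}]\,\partial_lg\,\partial_j\varphi .
$$
We conclude by \eqref{eq:countper} and density.
\end{proof}

\subsection{The weighted estimate}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
We drop the index $i$ and write $\|\cdot\|_2$ for the norm of $L^2(\RR^d)$. For any $H\in L^2(\RR^d)^d$, the Lax--Milgram lemma gives a solution to $-\dv(A\nabla h)=\dv H$ with $h\in L^2_{loc}$ and $\nabla h\in L^2$. It is unique up to a constant, and $c\|\nabla h\|_2\le\|H\|_2$. This proves uniqueness in \eqref{eq:chi}. Let $\chi^0$ be a solution for $H=F$.

\medskip
\noindent\textbf{Step 1: Averaging over translates.}
For $R=1,2,4,\dots$, set
$$M_R\phi=R^{-d}\sum_{k\in\{0,\dots,R-1\}^d}\phi(\cdot-k).$$
The translates of $F$ have disjoint supports, so $\|M_RF\|_2=R^{-d/2}\|F\|_2$. Since $A$ is periodic, $M_R\chi^0$ is a solution for $H=M_RF$. Therefore
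\begin{equation}\label{eq:avg}
\|\nabla M_R\chi^0\|_2\le CR^{-d/2}.
\end{equation}
Define $h_R=M_R\chi^0-M_{2R}\chi^0$ and $H_R=M_RF-M_{2R}F$, so that $-\dv(A\nabla h_R)=\dv H_R$. The function $M_{2R}\chi^0$ is the average of the $2^d$ translates of $M_R\chi^0$ by the vectors $z\in\{0,R\}^d$. The elementary inequality $\|\phi-\phi(\cdot-z)\|_2\le|z|\,\|\nabla\phi\|_2$ and \eqref{eq:avg} thus show that $h_R\in H^1(\RR^d)$, with
\begin{equation}\label{eq:hR}
R^{-1}\|h_R\|_2+\|\nabla h_R\|_2+\|H_R\|_2\le CR^{-d/2}.
\end{equation}
Moreover, $\rho\le CR$ on the support of $H_R$.

\medskip
\noindent\textbf{Step 2: Weighted estimate at one scale.}
Test the equation for $h_R$ with $\rho_nh_R$, where $\rho_n=\min(\rho,n)$. Since $|\nabla\rho_n|\le1$, we obtain from \eqref{eq:hR}
$$
c\int\rho_n|\nabla h_R|^2\le\|h_R\|_2\,\|A\nabla h_R+H_R\|_2+CR\,\|H_R\|_2\|\nabla h_R\|_2\le CR^{1-d}.
$$
Next, $\dv(y/\rho)\ge(d-1)/\rho$ and $|y/\rho|\le1$, so an integration by parts gives
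$$
(d-1)\int\frac{h_R^2}{\rho}\le\int h_R^2\,\dv\frac y\rho\le2\,\|h_R\|_2\|\nabla h_R\|_2\le CR^{1-d}.
$$
Letting $n\to\infty$, we conclude that
$$
\|h_R\|_*:=\bigg(\int\Big(\rho\,|\nabla h_R|^2+\frac{h_R^2}{\rho}\Big)\bigg)^{1/2}\le CR^{(1-d)/2}.
$$

\medskip
\noindent\textbf{Step 3: Conclusion.}
Since $d>1$, the series $\chi=h_1+h_2+h_4+\cdots$ converges for the complete norm $\|\cdot\|_*$. Its partial sums are $\chi^0-M_R\chi^0$, so $\nabla\chi=\nabla\chi^0$ by \eqref{eq:avg}. Hence $\chi$ solves the equation in \eqref{eq:chi} and satisfies \eqref{eq:weight}.

It only remains to check that $\chi$ has the normalization required in \eqref{eq:chi}. We use the classical local bound \cite[Theorem~8.17]{GT}: if $h\in H^1(B_{2s}(y))$ solves $\dv(A\nabla h)=0$ in the ball $B_{2s}(y)$, then $\|h\|_{L^\infty(B_s(y))}\le Cs^{-d/2}\|h\|_{L^2(B_{2s}(y))}$, with $C$ depending only on $d$, $c$ and $\|A\|_{L^\infty}$. For $|y|\ge\sqrt d$ and $s=|y|/4$, the ball $B_{2s}(y)$ does not meet $Q$, and $\rho\le C|y|$ on it. Therefore
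$$\|\chi\|_{L^\infty(B_s(y))}\le C\,|y|^{(1-d)/2}\,\|\chi\|_*,$$
which tends to $0$ as $|y|\to\infty$.
\end{proof}

\end{document}
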